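\documentclass[12pt]{amsart}
\usepackage{enumerate,amssymb,geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Sq}{Sq}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Rb}{\overline{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Haution proved that the Segre class of the fixed locus of an involution is compatible, modulo two, with proper equivariant morphisms having a degree, and deduced Rost's degree formula over any field. We give a short proof of his theorem in its full generality. It rests on a single blow-up, and on the fact that the ratio of two anti-invariant functions is invariant.
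\end{abstract}

\title{Segre classes of fixed loci and Rost's degree formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
Rost's degree formula is an obstruction to the existence of rational maps between varieties over a field which is not algebraically closed. It involves two integers attached to a smooth, connected, complete variety $X$: the characteristic number $s_X=\deg c_{\dim X}(-T_X)$, and the least positive degree $n_X$ of a zero-cycle. If $f\colon Y\dasharrow X$ is a rational map between two such varieties of equal dimension, the formula asserts that $n_X$ divides $n_Y$, and that
\[
s_Y=\deg f\cdot s_X \mod 2n_X.
\]

Away from characteristic two, there is an elementary proof due to Rost and Merkurjev \cite{Mer00,Ros01}, and there are others based on Steenrod operations \cite{Mer03} or, in characteristic zero, on algebraic cobordism \cite[\S4.4]{LM}. The first proof covering all fields was found by Haution \cite{Hau}. Primozic later treated morphisms of smooth projective varieties, at every prime and in every characteristic, using motivic homotopy theory \cite[Proposition~8.1]{Pri}.

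Haution derives the formula from a theorem on varieties with an action of the group $G$ of order two. These varieties may be singular, non-reduced and non-complete. He attaches to such a variety $Y$ a cycle class $\Sc_Y$ on the fixed locus $Y^G$, which is in fact the Segre class $s(Y^G,Y)$. His main result \cite[Theorem~4.2.4]{Hau} is the relation
\[
f_*\Sc_Y=\deg f\cdot \Sc_X\in\CH(X^G)/2,
\]
for every proper equivariant morphism $f\colon Y\to X$ between equidimensional varieties which has a degree. We are not aware of another proof of this theorem valid in all characteristics, and our purpose is to give a simpler one.

If $Y^G$ is replaced by the larger subscheme $f^{-1}(X^G)$, the relation holds integrally, by the usual functoriality of Segre classes. We thus have to compare two subschemes of the single variety $Y$. We may assume that $Y$ is integral and, apart from an easy case, one blow-up turns the two subschemes into Cartier divisors $E\subset D$. Their Segre classes differ by an explicit class on $R=D-E$. Now write $\delta=\id-\sigma$, where $\sigma$ is the involution. Locally $E$ has an equation of the form $\delta b$, and any function $a$ coming from $X$ decomposes as
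\[
a=\Big(a-b\,\frac{\delta a}{\delta b}\Big)+b\,\frac{\delta a}{\delta b}.
\]
The first term is invariant, and the second vanishes on $R$. So the map $R\to X^G$ factors through a morphism of degree two, and the theorem follows from the projection formula.

The divisor $R$ and this factorisation are also central to the original proof \cite[Lemmas~3.5.7 and~4.1.2]{Hau}. There the factorisation is the outcome of a structure theory \cite[\S\S3.2--3.5]{Hau}: flatness and base change for quotient maps, fixed loci of admissible blow-ups, residual schemes of regular embeddings, and an auxiliary blow-up of $Y\times X$. The identity above replaces this theory. We need to know neither the fixed locus of our blow-up, nor whether its quotient map is flat. Working on the source alone also spares us the blow-up of the target and the accompanying study of degrees.

After fixing conventions in \S\ref{sect:notation}, we collect in \S\ref{sect:segre} the standard properties of Segre classes which we need. The local computation is carried out in \S\ref{sect:G}. In \S\ref{sect:invariant} we prove the theorem (Theorem~\ref{th:main}), and then check that $\Sc_Y$ is the Segre class. The degree formula is deduced in \S\ref{sect:df}. No result of \cite{Hau} is used.

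\medskip
\noindent\textbf{Acknowledgements.} The theorem, the idea that the error term lives on $R$ and is even because $R$ is a double cover over $X^G$, and the deduction of the degree formula are Haution's. He in turn credits Rost's proof that $s_X$ is even in characteristic two \cite{Ros08}. Formula \eqref{eq:difference} below is the simplest case of the residual formula for Segre classes \cite[Proposition~9.2]{Ful}.

\section{Notation}
\label{sect:notation}

\subsection{Varieties}
The base field $k$ is arbitrary. Schemes are separated and of finite type over $k$, and the quasi-projective ones are called \emph{varieties}. Inverse images and intersections of subschemes are scheme-theoretic. Restrictions of morphisms and of line bundles keep their names.

\subsection{Cycles}
We write $[X]$ for the fundamental cycle of a scheme $X$, and $\CH(X)$ for its Chow group. Push-forwards along closed embeddings are omitted from the notation. A proper morphism $f\colon Y\to X$ \emph{has degree $n$} if $f_*[Y]=n\cdot[X]$ as cycles. The inverse of the total Chern class of a vector bundle $N$ is denoted by $c(-N)$.

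\subsection{Divisors}
Let $D,E$ be effective Cartier divisors (possibly empty) on an integral scheme $W$. Then $c_1(\Oc(E))[W]=[E]$ in $\CH(W)$, and by \cite[Theorem~2.4]{Ful}
\begin{equation}
\label{eq:commute}
c_1(\Oc(E))[D]=c_1(\Oc(D))[E]\in\CH(D\cup E).
\end{equation}
If $q\colon W\to V$ is a proper surjective morphism of degree $n$ between integral schemes, and $F$ is an effective Cartier divisor on $V$, then by \cite[Proposition~2.3~(c)]{Ful}
\begin{equation}
\label{eq:push}
q_*[q^{-1}F]=n\cdot[F]\in\CH(F).
\end{equation}

\section{Segre classes}
\label{sect:segre}
Let $Z$ be a closed subscheme of an equidimensional variety $X$, with normal cone $N$, and let $p\colon\Pb(N\oplus1)\to Z$ be the projection. The \emph{Segre class} is
\[
s(Z,X)=\sum_{i\geq0}p_*\big(c_1(\Oc(1))^i[\Pb(N\oplus1)]\big)\in\CH(Z).
\]
We will use three of its basic properties.
\begin{enumerate}[(S1)]
\item If $Z\to X$ is a regular embedding, then $s(Z,X)=c(-N)[Z]$ \cite[Proposition~4.1~(a)]{Ful}. In particular $s(X,X)=[X]$, and $s(Z,X)=c(-\Oc(Z))[Z]$ when $Z$ is an effective Cartier divisor.
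\item If $X$ has irreducible components $X_i$ with multiplicities $m_i$, then $s(Z,X)=\sum_i m_i\cdot s(Z\cap X_i,X_i)$ \cite[Lemma~4.2]{Ful}.
\item If $f\colon Y\to X$ is a proper surjective morphism of integral varieties, then $f_*s(f^{-1}Z,Y)=\deg f\cdot s(Z,X)$, where $\deg f=0$ when $\dim Y>\dim X$ \cite[Proposition~4.2~(a)]{Ful}.
\end{enumerate}

\begin{lemma}
\label{lemm:segre}
Let $f\colon Y\to X$ be a proper morphism of degree $n$ between equidimensional varieties, and $Z$ a closed subscheme of $X$. Then
\[
f_*s(f^{-1}Z,Y)=n\cdot s(Z,X)\in\CH(Z).
\]
\end{lemma}
\begin{proof}
Let $s_Z$ be the homomorphism from the group of cycles on $X$ to $\CH(Z)$ which sends $[V]$ to $s(Z\cap V,V)$, for $V$ integral. Applying (S3) to the maps $V\to f(V)$, for $V\subset Y$ closed and integral, gives $f_*\circ s_{f^{-1}Z}=s_Z\circ f_*$. Evaluate at $[Y]$ and use (S2).
\end{proof}

\section{Involutions and divisors}
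\label{sect:G}
Let $G=\{1,\sigma\}$. A \emph{$G$-variety} is a variety on which $G$ acts by $k$-automorphisms, and a \emph{$G$-morphism} is an equivariant morphism. By quasi-projectivity, any stable open subset of a $G$-variety is covered by stable affine open subsets. For a function $a$ on a stable open subset, we set
\[
\delta a=a-\sigma a.
\]
The operator $\delta$ is linear over invariant functions, and $\sigma(\delta a)=-\delta a$.

\subsection{Fixed locus}
The fixed locus $X^G$ of a $G$-variety $X$ is the equaliser of $\sigma$ and $\id_X$. On a stable affine open subset $\Spec A$, its ideal is generated by the set $\delta A$. We have $V^G=V\cap X^G$ for any stable closed subscheme $V$ of $X$, and $Y^G\subset f^{-1}(X^G)$ for any $G$-morphism $f\colon Y\to X$.

\subsection{Quotients}
A $G$-variety $W$ has a quotient scheme $W/G$, obtained by gluing the schemes $\Spec C^G$ for the stable affine open subsets $\Spec C$ of $W$ \cite[V, \S1]{SGA1}. The morphism $q\colon W\to W/G$ is finite and surjective, we have $\Oc_{W/G}=(q_*\Oc_W)^G$, and every invariant morphism with source $W$ factors through $q$. If $W$ is integral, then so is $W/G$, and its function field is $k(W)^G$. In that case $q$ has degree two as soon as the action is non-trivial.

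Since $q$ is surjective, we will be able to use the following fact \cite[(5.4.3)]{EGA2}: if a composite $g\circ\rho$ is proper and $\rho$ is surjective, then $g$ is proper.

\subsection{Descent of divisors}

\begin{lemma}
\label{lemm:descent}
Let $\pi\colon W\to Y$ and $f\colon Y\to X$ be $G$-morphisms, and $h=f\circ\pi$. Assume that $W$ is integral, and that $E=\pi^{-1}(Y^G)$ and $D=h^{-1}(X^G)$ are effective Cartier divisors on $W$.
\begin{enumerate}[(i)]
\item The morphism $q\colon W\to W/G$ has degree two, and $\Oc(E)\simeq q^*L$ for some line bundle $L$ on $W/G$.
\item The divisor $R=D-E$ equals $q^{-1}\Rb$ for some effective Cartier divisor $\Rb$ on $W/G$.
\item The morphism $h\colon R\to X^G$ factors through $q\colon R\to\Rb$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $w\in W$, choose stable affine open neighbourhoods $\Spec C$, $\Spec B$, $\Spec A$ of $w$, $\pi(w)$, $h(w)$, each mapping into the next. We use the same letters for elements of $A$ or $B$ and for their images in the domain $C$. The ideals of $D$ and $E$ in $C$ are invertible, and are generated by $\delta A$ and $\delta B$ respectively. By Nakayama's lemma they are generated near $w$ by single elements $\delta a_0$ and $\delta b$, with $a_0\in A$ and $b\in B$. As $\sigma$ preserves the two ideals and only changes the signs of these elements, the open set where they generate is stable. After shrinking $\Spec C$, we may thus assume that
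\[
\text{$D$ has equation $\delta a_0$, \quad and \quad $E$ has equation $\delta b$.}
\]
We cover $W$ by charts of this kind.

(i): The action on $W$ is non-trivial since $\delta b\neq0$, so $q$ has degree two. The transition functions $\delta b/\delta b'$ of $\Oc(E)$ between two charts are invariant units. They therefore define a line bundle $L$ on $W/G$ such that $q^*L\simeq\Oc(E)$.

(ii): Since $E\subset D$, the equation $r=\delta a_0/\delta b$ of $R$ lies in $C$. It is non-zero and invariant. On the intersection of two charts the ratio $r/r'$ is an invariant unit. Hence the elements $r\in C^G$ are the local equations of a divisor $\Rb$ as required.

(iii): The map $C^G/rC^G\to C/rC$ is injective, for if $rc$ is invariant then so is $c$. Let $a\in A$. Since $\delta a$ is a multiple of $\delta a_0$ in $C$, the invariant function $v=\delta a/\delta b$ belongs to $rC$. Moreover
\[
\delta(a-vb)=\delta a-v\,\delta b=0.
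\]
Thus $a$ is congruent modulo $rC$ to the invariant element $a-vb$. In other words, the ring homomorphism $A/(\delta A)\to C/rC$ takes its values in the subring $C^G/rC^G$, which is the desired factorisation on our chart. These factorisations agree on overlaps, because $R\to\Rb$ is surjective and $\Oc_{\Rb}\to q_*\Oc_R$ is injective.
\end{proof}

\begin{remark}
In characteristic two $\Rb$ may differ from $R/G$, so that (iii) is not a formal consequence of the invariance of $h$ on $R$. For instance, let $G$ exchange the coordinates of $W=Y=X=\Ab^2$, with $\pi=\id$ and $f(x,y)=(x^2,y^2)$. Then $R$ is the diagonal, on which $G$ acts trivially, while $R\to\Rb$ is given by the inclusion $k[x^2]\subset k[x]$.
\end{remark}

\section{The Segre class of the fixed locus}
\label{sect:invariant}

\subsection{Functoriality modulo two}

\begin{proposition}
\label{prop:even}
Let $f\colon Y\to X$ be a proper $G$-morphism, with $Y$ equidimensional, and let $Z=f^{-1}(X^G)$. Then
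\[
f_*\big(s(Z,Y)-s(Y^G,Y)\big)\in2\CH(X^G).
\]
\end{proposition}
\begin{proof}
Call this class $\alpha$. By (S2), it is the sum of the contributions of the irreducible components of $Y$, counted with multiplicities. Two components exchanged by $\sigma$ have the same multiplicity and the same contribution, because $\sigma$ preserves $Z$ and $Y^G$, and $f\circ\sigma=f$ on $Z$. The remaining components are $G$-varieties, so we may assume that $Y$ is integral. We may also assume that $Y^G\neq Y$, since otherwise $Y^G=Z$ and $\alpha=0$.

\emph{Assume that $Z\neq Y$.} Let $\pi\colon W\to Y$ be the blow-up of the product of the ideals of $Y^G$ and $Z$. This product is non-zero and stable, so $W$ is an integral $G$-variety and $\pi$ is a proper birational $G$-morphism. A factor of an invertible ideal is invertible, hence $E=\pi^{-1}(Y^G)$ and $D=\pi^{-1}Z$ are effective Cartier divisors. We are in the situation of Lemma~\ref{lemm:descent}, whose notation we adopt. By (S3),
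\[
\alpha=h_*\big(s(D,W)-s(E,W)\big).
\]
Consider the commuting nilpotent operators $d=c_1(\Oc(D))$ and $e=c_1(\Oc(E))$. We have $e[D]=d[E]$ by \eqref{eq:commute}, so that (S1) gives, in $\CH(D)$,
\begin{equation}
\label{eq:difference}
s(D,W)-s(E,W)=\frac{[D]}{1+d}-\frac{[E]}{1+e}=\frac{[R]}{(1+d)(1+e)}.
\end{equation}
By the lemma, $\Oc(E)\simeq q^*L$ and $\Oc(D)\simeq q^*M$, where $M=L\otimes\Oc(\Rb)$. Moreover $h=g\circ q$ on $R$, for some morphism $g\colon\Rb\to X^G$, which is necessarily proper. Finally $q_*[R]=2[\Rb]$ by \eqref{eq:push}. The projection formula now yields
\[
\alpha=g_*q_*\big(c(-q^*M)\,c(-q^*L)[R]\big)=2\cdot g_*\big(c(-M)\,c(-L)[\Rb]\big).
\]

\emph{Assume that $Z=Y$.} Let $\pi\colon W\to Y$ be the blow-up of $Y^G$, with exceptional divisor $E$. By Lemma~\ref{lemm:descent}~(i), applied to $\pi$ and $\id_Y$, the morphism $q\colon W\to W/G$ has degree two and $\Oc(E)\simeq q^*L$. The morphism $f\circ\pi\colon W\to X^G$ is invariant, hence equals $g\circ q$ for a proper morphism $g\colon W/G\to X^G$. We have $[W]-s(E,W)=c(-q^*L)[W]$ by (S1), and therefore by (S3)
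\[
\alpha=g_*q_*\big(c(-q^*L)[W]\big)=2\cdot g_*\big(c(-L)[W/G]\big).\qedhere
\]
\end{proof}

\begin{theorem}[Haution]
\label{th:main}
Let $X$ and $Y$ be equidimensional $G$-varieties, and $f\colon Y\to X$ a proper $G$-morphism of degree $n$. Then
\[
f_*s(Y^G,Y)=n\cdot s(X^G,X)\in\CH(X^G)/2.
\]
If $f^{-1}(X^G)=Y^G$, the equality holds in $\CH(X^G)$.
\end{theorem}
\begin{proof}
Lemma~\ref{lemm:segre} gives $f_*s(f^{-1}(X^G),Y)=n\cdot s(X^G,X)$. This proves the second assertion and, together with Proposition~\ref{prop:even}, the first.
\end{proof}

\subsection{Comparison of the definitions}
The class $\Sc_Y$ is defined in \cite[\S4.2]{Hau} in the following way. Let $G$ exchange the coordinates $x,y$ of $\Ab^2$, and let $\pi\colon P\to Y\times\Ab^2$ be the blow-up of the fixed locus $Y^G\times\Ab^1$. Let $q\colon P\to P/G$ be the quotient, let $\Lc=\delta(q_*\Oc_P)$, and let $H$ be the restriction to $P^G$ of the dual of $q^*\Lc$. Then $\Sc_Y\in\CH(Y^G)$ is the unique class such that
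\[
\Sc_Y\times[\Ab^1]=\pi_*\big(c(-H)[P^G]\big).
\]
The next lemma serves only to identify Theorem~\ref{th:main} with \cite[Proposition~4.2.3 and Theorem~4.2.4]{Hau}.

\begin{lemma}
For any equidimensional $G$-variety $Y$, we have $\Sc_Y=s(Y^G,Y)$.
\end{lemma}
\begin{proof}
Over a stable affine open subset $\Spec B$ of $Y\times\Ab^2$, the blow-up is covered by the charts $\Spec C$, where $t\in\delta B$ and $C\subset B[1/t]$ is the $B$-algebra generated by the fractions $\delta b/t$, for $b\in B$. These fractions are invariant, so $C$ is spanned by $B$ over $C^G$, and $\delta C=tC^G$. As $t$ is an equation of the exceptional divisor, this divisor equals $P^G$, its ideal is isomorphic to $q^*\Lc$, and its normal bundle is $H$.

Let $N$ be the normal cone of $Y^G$ in $Y$. Using the coordinates $x-y$ and $y$, we see that the normal cone of $Y^G\times\Ab^1$ in $Y\times\Ab^2$ is $(N\oplus1)\times\Ab^1$. Hence $P^G=\Pb(N\oplus1)\times\Ab^1$ and $H=\Oc(-1)$. Since $c(-H)=\sum_i c_1(\Oc(1))^i$, the definition of the Segre class gives $\pi_*(c(-H)[P^G])=s(Y^G,Y)\times[\Ab^1]$.
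\end{proof}

\section{The degree formula}
\label{sect:df}
For completeness we recall, following \cite[\S5]{Hau}, how the degree formula is deduced. For an equidimensional variety $X$, let $\Sq(X)\in\CH(X)$ be the Segre class of the diagonal in $X\times X$. By (S1), it equals $c(-T_X)[X]$ when $X$ is smooth. When $X$ is complete, we set $s_X=\deg\Sq(X)$, and write $n_X\Zz$ for the image of $\deg\colon\CH(X)\to\Zz$. This agrees with the notation of the introduction.

\begin{corollary}
\label{cor:sq}
If $f\colon Y\to X$ is a proper morphism of degree $n$ between equidimensional varieties, then $f_*\Sq(Y)=n\cdot\Sq(X)$ in $\CH(X)/2$. In particular, when $X$ is complete,
\[
s_Y=n\cdot s_X\mod 2n_X.
\]
\end{corollary}
\begin{proof}
Let $G$ exchange the factors of $X\times X$ and of $Y\times Y$, so that the fixed loci are the diagonals. The $G$-morphism $f\times f$ has degree $n^2$, since push-forwards commute with exterior products of cycles \cite[Proposition~1.10]{Ful}. Apply Theorem~\ref{th:main}, noting that $n^2$ and $n$ have the same parity.
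\end{proof}

\begin{corollary}[Rost's degree formula]
Let $X$ and $Y$ be smooth, connected, complete varieties of the same dimension, and $f\colon Y\dasharrow X$ a rational map. Let $\deg f$ be $[k(Y):k(X)]$ if $f$ is dominant, and zero otherwise. Then $n_X$ divides $n_Y$, and
\[
s_Y=\deg f\cdot s_X\mod 2n_X.
\]
\end{corollary}
\begin{proof}
Let $\Gamma\subset Y\times X$ be the closure of the graph of $f$. Its projections to $Y$ and $X$ have degrees one and $\deg f$. By Corollary~\ref{cor:sq}, the integer $s_\Gamma$ is congruent to $s_Y$ modulo $2n_Y$, and to $\deg f\cdot s_X$ modulo $2n_X$. It remains to see that $n_X$ divides $n_Y$.

The inclusion $i\colon y\to Y$ of a closed point is a regular embedding. Refined Gysin maps commute with proper push-forwards \cite[Theorem~6.2~(a)]{Ful}, so the zero-cycle class $i^![\Gamma]$, on the fibre of $\Gamma$ over $y$, pushes forward to $i^![Y]=[y]$. Its image in $\CH(X)$ thus has degree $[k(y):k]$, and this integer is divisible by $n_X$.
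\end{proof}

\end{document}
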